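\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\allowdisplaybreaks

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\mbP}{\mathbb P}
\newcommand{\mbE}{\mathbb E}
\newcommand{\T}{\boldsymbol\theta}
\newcommand{\vc}[1]{\boldsymbol{#1}}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}[1]{\medskip\noindent\textbf{Proof of #1.}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{ass}{Assumption}
\newtheorem{remark}{Remark}

\title{Identifiability and efficient estimation in population-size-dependent branching processes conditioned on survival}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study estimation from one surviving trajectory of a population-size-dependent branching process that dies out almost surely. For parametric models, we prove that a conditionally consistent estimator exists if and only if the $Q$-process determines the parameter. Under smoothness conditions on the offspring probabilities, we find the optimal asymptotic covariance and an estimator that attains it. This strengthens the theorems of Braunsteins, Hautphenne and Minuesa.

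We then remove the parametric model. If litter sizes are bounded, by a constant that need not be known, every offspring distribution can be estimated at rate $\sqrt n$ with a normal limit, whatever its dependence on the population size. Consistent estimation is also possible in two nonparametric classes with unbounded litters. Some restriction is necessary: processes with different carrying capacities can have exactly the same law given survival.
\end{abstract}

\noindent{\bf Keywords:} branching process; carrying capacity; $Q$-process; identifiability; nonparametric estimation; efficiency.

\noindent{\bf MSC 2020:} 60J80, 62M05.

\section{Introduction}\label{sec:intro}

A population that is monitored for conservation has, as a rule, not died out. Its census record is therefore a biased sample of its dynamics, and the bias is greatest at the small population sizes that matter most for extinction risk. We ask how much of the true reproduction law can be recovered from such a record, and how accurately.

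We work with a \emph{population-size-dependent branching process} (PSDBP),
\[
Z_{n+1}=\sum_{i=1}^{Z_n}\xi_{n,i}(Z_n),\qquad n\ge0,
\]
where the variables $\xi_{n,i}(z)$ are independent, with distribution $\vc p(z)=(p_j(z))_{j\ge0}$ and mean $m(z)$. The process has \emph{carrying capacity} $K$ if $m(z)-1$ is positive for $z<K$ and negative for $z>K$. In the models considered here extinction is certain, so limits are taken conditionally on survival. An estimator $\widehat\T_n$ based on $Z_0,\dots,Z_n$ is \emph{$C$-consistent} if
\[
\lim_{n\to\infty}\mbP\big[\mathrm{dist}(\widehat\T_n,\T_0)>\eps\,\big|\,Z_n>0\big]=0\qquad\text{for all }\eps>0,
\]
where $\T_0$ is the true value.

Braunsteins, Hautphenne and Minuesa \cite{BHM22} showed that the usual maximum likelihood estimator of $m(z)$ fails to be $C$-consistent. Its limit is the corresponding quantity $m^\uparrow(z)$ in the \emph{$Q$-process}, the process conditioned to survive forever. They also gave $C$-consistent estimators for subcritical Galton--Watson processes. In \cite{BHM} the same authors treated parametric PSDBPs by fitting $m^\uparrow(z,\T)$ by weighted least squares. They proved $C$-consistency and asymptotic normality, assuming that $m^\uparrow$ identifies $\T$ and that $m^\uparrow$, its derivatives and its estimation error are bounded uniformly in $z$. Since then, Hautphenne and Horton \cite{HH} have constructed $C$-consistent estimators for continuously observed subcritical linear birth-and-death processes. Lalovic, Georgiou and Kiss \cite{LGK} have shown, for parametric birth-and-death processes on a finite state space and under the law of the $Q$-process, that the conditional maximum likelihood estimator is asymptotically normal with the inverse Fisher information as covariance.

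Three questions about PSDBPs are left open by this work. Exactly when does a $C$-consistent estimator exist? What is the smallest asymptotic covariance (a question raised in \cite[Appendix B]{BHM})? And can $m(z)$ be estimated $C$-consistently \emph{without} a parametric model?

We answer the first question with a least squares estimator that is $C$-consistent whenever any estimator is (Theorem~\ref{thm:cons}). No uniform bounds are needed for this, or for asymptotic normality after one correction step (Theorem~\ref{thm:norm}). We answer the second by proving local asymptotic normality of the conditioned laws and constructing an efficient estimator (Theorem~\ref{thm:eff}). In the geometric Beverton--Holt and Ricker models of \cite{BHM}, no choice of weights makes the estimator of that paper efficient.

The third question is the hardest, because survival data never contain a transition to $0$. The answer is negative in general (Section~\ref{sec:example}). Our main result, Theorem~\ref{thm:np}, is that it is positive, with rate $\sqrt n$, for all processes with bounded litters that satisfy the standing assumptions of \cite{BHM}. The theorem also gives $C$-consistency in two classes with unbounded litters, one of which is defined by a sharp threshold. The key is that row $z$ of the transition matrix is a $z$-fold convolution. As $z\to\infty$, this constraint becomes strong enough to determine the extinction probabilities that are never observed.

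Section~\ref{sec:back} gives background and the counterexample. We define the estimators in Section~\ref{sec:est}, state their properties in Section~\ref{sec:asym}, and apply the results to the models of \cite{BHM} in Section~\ref{sec:app}. Section~\ref{sec:disc} discusses what remains open. Section~\ref{sec:proofs} and Appendix~\ref{app} contain the proofs.

\section{Background}\label{sec:back}

\subsection{Families of PSDBPs}

Let $\N=\{1,2,\dots\}$. A PSDBP is specified by a family $\vc p=(\vc p(z))_{z\in\N}$. Let $f_z$ be the generating function of $\vc p(z)$, and let $[s^j]$ denote the coefficient of $s^j$. The transition probabilities are $Q_{zj}=[s^j]f_z(s)^z$, $j\ge0$, and we write $\mathbf Q=(Q_{zj})_{z,j\in\N}$. We use the standing assumption of \cite{BHM}.

\begin{ass}\label{ass1}\leavevmode
\begin{enumerate}[label=(C\arabic*),nosep]
\item $\mathbf Q$ is irreducible.
\item $\limsup_{z\to\infty}m(z)<1$.
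\item $\sup_z\sum_jj^\nu p_j(z)<\infty$ for every $\nu\in\N$.
\end{enumerate}
\end{ass}

Under (C1), no $f_z$ is constant. Moreover $Q_{z1}>0$ for some $z$, and for this $z$ we have $Q_{zz}\ge p_1(z)^z>0$; thus $\mathbf Q$ has a positive diagonal entry. Under (C2), there is $\bar m<1$ such that $m(z)\le\bar m$, and hence $p_0(z)\ge1-\bar m$, for all large $z$.

We consider three nonparametric classes of families satisfying Assumption~\ref{ass1}.
\begin{itemize}
\item $\mathcal B$ (\emph{bounded litters}): there is $B<\infty$, depending on $\vc p$, such that $p_j(z)=0$ for all $j>B$ and all $z$.
\item $\mathcal F$ (\emph{fixed litter distribution}): $p_0(z),p_1(z)>0$ for all $z$, and for each $j\ge1$ the ratio $p_j(z)/p_1(z)$ does not depend on $z$.
\item $\mathcal S_\omega$ (\emph{single offspring are not too rare}): $z\,p_1(z)^2\ge\omega(z)\,m(z)$ for all large $z$, where $\omega$ is a given positive nondecreasing function.
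\end{itemize}
The class $\mathcal F$ consists of zero-inflated models as in \cite[Section 2.3]{BHM}, with neither the probability of reproducing nor the litter distribution specified. The class $\mathcal S_\omega$ with $\omega(z)=\sqrt z$ covers the case $\liminf_zp_1(z)>0$, which is natural when adults can survive to the next season.

\subsection{The $Q$-process}

Under Assumption~\ref{ass1} there are $\rho\in(0,1)$ and positive vectors $\vc u,\vc v$ with
\[
\vc u^\top\mathbf Q=\rho\vc u^\top,\qquad\mathbf Q\vc v=\rho\vc v,\qquad\sum_ju_j=\sum_ju_jv_j=1;
\]
see \cite{Gos} and \cite[Section 2.2]{BHM}. The $Q$-process is the Markov chain on $\N$ with transition matrix $\mathbf P$, where
\[
P_{ij}=\frac{Q_{ij}v_j}{\rho\,v_i}.
\]
It is irreducible, aperiodic and positive recurrent, with stationary distribution $\pi_j=u_jv_j$. We write $\mbP_i$ and $\mbP_i^\uparrow$ for the laws under which $\{Z_n\}$ is the PSDBP and the $Q$-process, respectively, started at $i$.

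We call two families $\vc p$ and $\tilde{\vc p}$ \emph{similar} if there are $c>0$ and a positive sequence $(h_j)$ such that
\begin{equation}\label{eq:sim}
\tilde Q_{zj}=c\,Q_{zj}\,h_j/h_z\qquad\text{for all }z,j\ge1.
\end{equation}

\begin{lem}\label{lem:transfer}
Suppose that Assumption~\ref{ass1} holds.
\begin{enumerate}[label=(\roman*)]
\item Another family satisfying Assumption~\ref{ass1} has the same $Q$-process as $\vc p$ if and only if it is similar to $\vc p$.
\item For events $E_n\in\sigma(Z_0,\dots,Z_n)$, we have $\mbP_i[E_n|Z_n>0]\to0$ if and only if $\mbP_i^\uparrow[E_n]\to0$.
\item Let $\vc\psi_{zj}$ be vectors such that $\sum_jP_{zj}\vc\psi_{zj}=\vc0$ for all $z$ and $\vc\Sigma=\sum_{z,j}\pi_zP_{zj}\vc\psi_{zj}\vc\psi_{zj}^\top$ is finite. Put $\vc M_n=n^{-1/2}\sum_{\ell=1}^n\vc\psi_{Z_{\ell-1}Z_\ell}$. Then $(\vc M_n,Z_n)\Rightarrow\mathcal N(\vc0,\vc\Sigma)\otimes\pi$ under $\mbP_i^\uparrow$, and $\vc M_n\Rightarrow\mathcal N(\vc0,\vc\Sigma)$ under $\mbP_i[\,\cdot\,|Z_n>0]$.
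\end{enumerate}
\end{lem}

Limit theorems are transferred from the $Q$-process by coupling in \cite{BHM22}; see also \cite{Oca}. For the version above a change of measure is enough.

\subsection{A motivating example}\label{sec:example}

For $0\le b<a<1$, let
\[
F(s)=\frac{(1-a)(1-bs)}{(1-b)(1-as)}=\exp\Big\{\sum_{j\ge1}\frac{a^j-b^j}{j}(s^j-1)\Big\},\qquad f_z=F^{1/z}.
\]
Each $f_z$ is a compound Poisson generating function, and for $z,j\ge1$,
\[
Q_{zj}=\frac{a-b}{1-b}\,(1-a)a^{j-1},\qquad m(z)=\frac Kz,\qquad K=\frac a{1-a}-\frac b{1-b}.
\]
Conditions (C1) and (C2) are clear, and (C3) holds because $\vc p(1)$ stochastically dominates every $\vc p(z)$. Given $Z_n>0$, the variables $Z_1,\dots,Z_n$ are independent with distribution $(1-a)a^{j-1}$, whatever the value of $b$. For $a=0.99$, every carrying capacity in $(0,99]$ therefore produces the same data. Assumption~\ref{ass1} alone does not allow $C$-consistent estimation of $K$ or of $m(z)$.

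\section{Least squares estimators}\label{sec:est}

By a \emph{model} we mean a metric space $\Theta$, written as an increasing union of nonempty compact sets $\Theta_k$, together with families $\vc p(\cdot,\T)$ such that each $p_j(z,\cdot)$ is continuous. Any open or closed subset of $\R^d$ can serve as $\Theta$.

For the nonparametric classes we take $\T=\vc p$, with the topology of coordinatewise convergence. We let $\Theta_k$ be the set of families such that $\sum_jj^2p_j(z)\le k$ for all $z$, $m(z)\le1-1/k$ for all $z\ge k$, and
\begin{align*}
\text{for }\mathcal B:&\quad p_j(z)=0\text{ for all }j>k\text{ and all }z;\\
\text{for }\mathcal F:&\quad p_0(z)\ge1/k\text{ and }p_j(z)p_1(1)=p_j(1)p_1(z)\text{ for all }z,j\ge1;\\
\text{for }\mathcal S_\omega:&\quad zp_1(z)^2\ge\omega(z)m(z)\text{ for all }z\ge k.
\end{align*}
By the second moment bound, each $m(z)$ is continuous on $\Theta_k$, and $\Theta_k$ is compact. The union $\Theta=\bigcup_k\Theta_k$ contains the class in question.

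As in \cite{BHM}, we fit a feature of the $Q$-process to the data. There are two differences: we fit all transition counts, and we treat $\rho$ and $\vc v$ as free parameters. The second is what removes the need for uniform bounds. Let
\[
N_{ij}=\sum_{\ell=1}^n\ind{Z_{\ell-1}=i,\,Z_\ell=j},\qquad N_i=\sum_jN_{ij},\qquad\widehat P_{ij}=N_{ij}/N_i,
\]
with $0/0=0$. Let $X_k$ be the set of $\vc x=(\T,R,\vc h)$ with $\T\in\Theta_k$, $R\in[1,k]$, $\vc h\in(0,\infty)^\N$ and $h_1=1$. Define
\[
\Phi_{ij}(\vc x)=R\,Q_{ij}(\T)\frac{h_j}{h_i},\qquad S_n(\vc x)=\frac1{n^2}\sum_{i,j\ge1}\{N_{ij}-N_i\Phi_{ij}(\vc x)\}^2.
\]
The true point is $\vc x_0=(\T_0,1/\rho,\vc v/v_1)$, for which $\Phi_{ij}(\vc x_0)=P_{ij}$. Let $\hat k$ be the least $k\le n$ with $\inf_{X_k}S_n\le n^{-1/2}$, or $n$ if there is none. Our estimator is any point
\begin{equation}\label{eq:lse}
\widehat{\vc x}_n=(\widehat\T_n,\widehat R_n,\widehat{\vc h}_n)\in X_{\hat k}\qquad\text{with}\qquad S_n(\widehat{\vc x}_n)\le\inf_{X_{\hat k}}S_n+1/n.
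\end{equation}
It always exists, and it is measurable because the sample space is countable.

When $\Theta\subseteq\R^d$ is open and the model is smooth, we use two corrections of the classical one-step type \cite[Section 5.7]{vdV}. If a correction is undefined, we leave the estimator unchanged.

For a finite set $V\ni1$, the vector $\Phi_V=(\Phi_{ij})_{i,j\in V}$ depends only on $\vc x_V=(\T,R,(h_j)_{j\in V\setminus\{1\}})$. Let $D_V$ be its Jacobian matrix, and call $V$ \emph{regular} if $D_V(\vc x_0)$ is injective. Fix an enumeration of these finite sets. Among the first $n$, take the first $V$ for which $\min_{\|\vc y\|=1}\|D_V(\widehat{\vc x}_n)\vc y\|>n^{-1/4}$, and put
\begin{equation}\label{eq:gn}
\check{\vc x}_{n,V}=\widehat{\vc x}_{n,V}+D_V(\widehat{\vc x}_n)^+\big\{(\widehat P_{ij})_{i,j\in V}-\Phi_V(\widehat{\vc x}_n)\big\},
\end{equation}
where $D^+=(D^\top D)^{-1}D^\top$. We write $\check\T_n$ for the $\T$-component of \eqref{eq:gn}.

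The second correction uses the ordinary log-likelihood with a penalty for survival:
\begin{equation}\label{eq:newton}
\begin{aligned}
L_n(\T)&=\sum_{\ell=1}^n\log Q_{Z_{\ell-1}Z_\ell}(\T)-n\log\rho(\T),\\
\T_n^*&=\widehat\T_n-\{\nabla^2L_n(\widehat\T_n)\}^{-1}\nabla L_n(\widehat\T_n).
\end{aligned}
\end{equation}
Up to two boundary terms, $L_n$ is the log-likelihood of the $Q$-process, which is used for birth-and-death processes in \cite{HH,LGK}.

\section{Asymptotic properties}\label{sec:asym}

The initial state $i$ is fixed and arbitrary. Unless another law is named, limits in probability or in distribution and the symbols $o_P$, $O_P$ refer to $\mbP_i[\,\cdot\,|Z_n>0]$ at the true value $\T_0$. We use the following identifiability condition.
\begin{enumerate}
\item[(I)] If $\T\in\Theta$ and $\vc p(\cdot,\T)$ is similar to $\vc p(\cdot,\T_0)$, then $\T=\T_0$.
\end{enumerate}

\begin{thm}[$C$-consistency]\label{thm:cons}
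Consider any model.
\begin{enumerate}[label=(\roman*)]
\item If Assumption~\ref{ass1} and (I) hold at $\T_0$, then each coordinate of $\widehat{\vc x}_n$ is $C$-consistent. Moreover, $\hat k$ equals $k_0=\min\{k:\vc x_0\in X_k\}$ with conditional probability tending to one.
\item Suppose that Assumption~\ref{ass1} holds throughout $\Theta$. An estimator that is $C$-consistent at every point of $\Theta$ exists if and only if $\T\mapsto\mathbf P(\T)$ is injective. In that case $\widehat\T_n$ is such an estimator.
\end{enumerate}
\end{thm}

The infinitesimal form of (I) is the following nondegeneracy condition.
\begin{enumerate}
\item[(N)] If $\vc t\in\R^d$ and real numbers $\sigma,\eta_1,\eta_2,\dots$ satisfy
\begin{equation}\label{eq:N}
\vc t^\top\nabla Q_{zj}(\T_0)=(\sigma+\eta_j-\eta_z)\,Q_{zj}(\T_0)\qquad\text{for all }z,j\ge1,
\end{equation}
then $\vc t=\vc0$.
\end{enumerate}

\begin{thm}[$C$-normality]\label{thm:norm}
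Let $\Theta\subseteq\R^d$ be open and let each $p_j(z,\cdot)$ be of class $C^2$. If Assumption~\ref{ass1}, (I) and (N) hold at $\T_0$, then $\widehat\T_n-\T_0=O_P(n^{-1/2})$, and $\sqrt n(\check\T_n-\T_0)$ has a centred normal limit. Its covariance is the $\T$-block of
\begin{equation}\label{eq:cov}
D_V(\vc x_0)^+\,\Xi\,\big(D_V(\vc x_0)^+\big)^\top,\qquad\Xi_{zj,z'j'}=\ind{z=z'}\frac{P_{zj}(\ind{j=j'}-P_{zj'})}{\pi_z},
\end{equation}
where $V$ is the first regular set in the enumeration.
\end{thm}

\begin{remark}
Theorem 1 of \cite{BHM} assumes that $\T_0$ is an interior point and that $m^\uparrow(z,\T)=z^{-1}\sum_jjP_{zj}(\T)$ identifies $\T$. This implies (I). Theorem~\ref{thm:cons}, applied to the interior of the parameter space, therefore covers every model covered there, without the uniform bounds (A3) and (A4) of that paper. Theorem~\ref{thm:norm} replaces the uniform bounds (A5) on derivatives of $m^\uparrow$ by smoothness of the individual offspring probabilities.
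\end{remark}

For efficiency we need some uniformity in $z$, but only for quantities that are given explicitly by the model.

\begin{ass}\label{ass2}
The set $\Theta\subseteq\R^d$ is open, each $p_j(z,\cdot)$ is of class $C^2$, and (C1) holds at $\T_0$. On some open ball $\mathcal U$ around $\T_0$,
\[
\limsup_{z\to\infty}\sup_{\T\in\mathcal U}m(z,\T)<1,\qquad\sup_{z\in\N,\,\T\in\mathcal U}\sum_jj^\nu p_j(z,\T)<\infty\quad\text{for all }\nu,
\]
and $\|\nabla p_j(z,\T)\|+\|\nabla^2p_j(z,\T)\|\le C(z+j)^\alpha p_j(z,\T)$ for some constants $C$ and $\alpha\in\N$.
\end{ass}

By Gronwall's inequality, the last bound makes the supports constant on $\mathcal U$. Hence Assumption~\ref{ass1} holds throughout $\mathcal U$. Put $\vc s_{zj}=\nabla\log P_{zj}(\T_0)$ when $P_{zj}>0$, and
\[
\vc I=\sum_{z,j}\pi_zP_{zj}\,\vc s_{zj}\vc s_{zj}^\top,\qquad\vc\Delta_n=\frac1{\sqrt n}\sum_{\ell=1}^n\vc s_{Z_{\ell-1}Z_\ell}.
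\]
For comparison, the covariance in \cite[Theorem 2]{BHM}, with limiting weights $w_z$, is $\vc\beta=\vc W_1^{-1}\vc W_2\vc W_1^{-1}$, where
\[
\vc W_1=\sum_zw_z\nabla m^\uparrow(z)\nabla m^\uparrow(z)^\top,\qquad
\vc W_2=\sum_z\frac{w_z^2\,\sigma^{2\uparrow}(z)}{\pi_z}\nabla m^\uparrow(z)\nabla m^\uparrow(z)^\top,
\]
and $\sigma^{2\uparrow}(z)$ is the variance of $Z_1/z$ under $\mbP_z^\uparrow$.

\begin{thm}[Efficiency]\label{thm:eff}
Under Assumption~\ref{ass2}, $\rho$ and the $P_{zj}$ are of class $C^2$ near $\T_0$, the matrix $\vc I$ is finite, and $\vc\Delta_n\Rightarrow\mathcal N(\vc0,\vc I)$. In addition:
\begin{enumerate}[label=(\roman*)]
\item For each $\vc t\in\R^d$, the log-likelihood ratio of the conditioned law at $\T_0+\vc t/\sqrt n$ to that at $\T_0$ is $\vc t^\top\vc\Delta_n-\frac12\vc t^\top\vc I\vc t+o_P(1)$.
\item The matrix $\vc I$ is invertible if and only if (N) holds. Under (I) and (N),
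\[
\sqrt n(\T_n^*-\T_0)=\vc I^{-1}\vc\Delta_n+o_P(1)\ \Rightarrow\ \mathcal N(\vc0,\vc I^{-1}).
\]
\item Whenever $\vc\beta$ is defined, $\vc I$ is invertible and $\vc\beta-\vc I^{-1}$ is positive semi-definite. It is nonzero unless, for every $z$, the map $j\mapsto\vc s_{zj}$ is affine on the support of row $z$.
\end{enumerate}
\end{thm}

\begin{remark}
Call an estimator regular if its error, multiplied by $\sqrt n$, has the same limit law along $\T_0+\vc t/\sqrt n$ for every $\vc t$. When $\vc I$ is invertible, part (i) and H\'ajek's convolution theorem \cite{Haj} show that this limit is the convolution of $\mathcal N(\vc0,\vc I^{-1})$ with another distribution. By part (ii) and Le Cam's third lemma, $\T_n^*$ is regular. Its covariance is therefore optimal among regular estimators.
\end{remark}

We now turn to the nonparametric classes. Here \eqref{eq:lse} gives a whole family $\widehat{\vc p}_n=\widehat\T_n$, and we write $\widehat m_n(z)$ for its offspring means.

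\begin{thm}[Estimation without a parametric model]\label{thm:np}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Consider one of the classes $\mathcal B$, $\mathcal F$, or $\mathcal S_\omega$ with $\omega(z)\to\infty$. At every family in the class, $\widehat{\vc p}_n(z)$ and $\widehat m_n(z)$ are $C$-consistent for all $z$. If $m(z)\ne1$ for all $z$, then
\[
\mbP_i\big[\{z:\widehat m_n(z)>1\}=\{z:m(z)>1\}\,\big|\,Z_n>0\big]\to1.
\]
In particular, this recovers the set of population sizes below the carrying capacity.
\item In the class $\mathcal B$, the errors of $\widehat{\vc p}_n(z)$ and $\widehat m_n(z)$ are $O_P(n^{-1/2})$ for every $z$. Fix $z$ and apply \eqref{eq:gn} with the coordinates $(p_j(y):y\in V,\ 1\le j\le\hat k)$ in place of $\T$, enumerating only sets $V\supseteq\{1,z\}$. The errors of the resulting estimators of $\vc p(z)$ and $m(z)$, multiplied by $\sqrt n$, have a centred normal limit determined by \eqref{eq:cov}.
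\item If $\omega$ is bounded, then for no $z$ is there an estimator of $m(z)$ that is $C$-consistent throughout $\mathcal S_\omega$.
\end{enumerate}
\end{thm}

In (ii) we set $p_0(y)=1-\sum_{j\ge1}p_j(y)$ and regard $Q_{yj}$ as a polynomial in the remaining coordinates. The normal limit may be degenerate. Parts (i) and (ii) rest on the next two propositions.

\begin{prop}[Rigidity]\label{prop:rigid}
Let $\vc p$ and $\tilde{\vc p}$ satisfy (C1), (C2), and the defining property of the same class from Theorem~\ref{thm:np}(i). If they are similar, they are equal.
\end{prop}

\begin{prop}[Infinitesimal rigidity]\label{prop:inf}
Let $\vc p$ satisfy (C1) and (C2), with $\deg f_z\le B$ for all $z$. Let $\dot f_z$ be real polynomials of degree at most $B$ with $\dot f_z(1)=0$. If
\begin{equation}\label{eq:lin}
[s^j]\,z\dot f_zf_z^{z-1}=(\sigma+\eta_j-\eta_z)\,Q_{zj}\qquad\text{for all }z,j\ge1,
\end{equation}
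then $\sigma=0$, the sequence $(\eta_j)$ is constant, and $\dot f_z=0$ for all $z$.
\end{prop}

\begin{remark}\label{rem:auto}
Consider a parametric model that satisfies Assumption~\ref{ass1} and has a common bound on litter sizes. By the two propositions, (I) holds as soon as $\T\mapsto\vc p(\cdot,\T)$ is injective, and (N) holds as soon as the derivative of this map at $\T_0$ is injective. Neither check involves the $Q$-process.
\end{remark}

\section{Application to Beverton--Holt and Ricker models}\label{sec:app}

For $K>0$ and $\mu>1$, let
\[
r(z)=\frac K{K+(\mu-1)z}\quad\text{(Beverton--Holt)}\qquad\text{or}\qquad r(z)=\mu^{-z/K}\quad\text{(Ricker)}.
\]
Locally uniformly in $(K,\mu)$, we have $r(z)\to0$, and the first two parameter derivatives of $\log r(z)$ are $O(z)$. In both examples below, $p_0(z),p_1(z),p_2(z)>0$ for all $z$, which gives (C1).

\subsection{The black robin model}

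In the model of \cite[Section 6]{BHM}, a female survives with a known probability in $(0,1)$. Independently, she breeds with probability $e\,r(z)$, and then has a binomial number of daughters with five trials and known success probability. The parameters are $K$ and $e\in(0,1)$, and $\mu>1$ is a known multiple of $e$.

Each $p_j(z)$ is affine in $e\,r(z)$, and is either bounded below or proportional to $e\,r(z)$. Assumption~\ref{ass2} follows. The reciprocal (Beverton--Holt) or the logarithm (Ricker) of $e\,r(z)$ is affine in $z$, and $(K,e)$ is a smooth function of its intercept and slope. Remark~\ref{rem:auto} gives (I) and (N), so $\T_n^*$ is $C$-consistent and efficient. Since $\deg f_z\le6$, Theorem~\ref{thm:np}(ii) also estimates $m(z)$ at rate $\sqrt n$ without choosing a form for $r$.

\subsection{Geometric litters}

In the model of \cite[Section 2.3]{BHM}, $\T=(K,\mu)$ and $p_j(z)=r(z)(1-q)q^j$ for $j\ge1$, where $q=\mu/(1+\mu)$. Assumption~\ref{ass2} holds by the bounds on $r$ and because $p_0(z)\ge1-q$. The parametrisation is injective and the model lies in $\mathcal F$, so Proposition~\ref{prop:rigid} gives (I).

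To check (N), write $p_j(z)/p_0(z)=o_zq^j$ for $j\ge1$, where $o_z=r(z)(1-q)/(1-r(z)q)$. Then
\[
\frac{Q_{z2}Q_{11}}{Q_{z1}Q_{12}}=1+\frac{z-1}2\,o_z.
\]
Suppose that \eqref{eq:N} holds, and let a dot denote the derivative in the direction $\vc t$. The left side above has zero derivative, so $\dot o_z=0$ for $z\ge2$. Taking $j=z$ in \eqref{eq:N} now gives $\sigma=z(1-m(z))\dot q/q$ for all $z\ge2$. Since $m(z)\to0$, we get $\dot q=0$. Then $\dot o_2=0$ gives $\dot K=0$, which proves (N).

Finally, $Q_{2j}/Q_{1j}$ is proportional to $2+(j-1)o_2$. The $K$-component of $\vc s_{2j}-\vc s_{1j}$ is thus a constant plus $(j-1)\partial_Ko_2/\{2+(j-1)o_2\}$, which is not affine in $j$. By Theorem~\ref{thm:eff}(iii), $\vc\beta\ne\vc I^{-1}$ at every parameter value and for every choice of weights.

\section{Discussion}\label{sec:disc}

A long surviving trajectory reveals the matrix $\mathbf Q$ up to the relation \eqref{eq:sim}. Whether this determines the offspring distributions depends on the class of processes allowed. It does for bounded litters, at the parametric rate, and it does on $\mathcal S_\omega$ exactly when $\omega$ is unbounded.

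Our results are pointwise in the true family. The nonparametric estimator may rely on population sizes that are rarely visited, so its asymptotic variance may be large. We have not studied its computation or its behaviour in small samples. We prove efficiency only for parametric models, and we obtain no rate in $\mathcal F$ or $\mathcal S_\omega$. The efficiency bound in $\mathcal B$ and the best rates in the other two classes remain open.

\section{Proofs}\label{sec:proofs}

The letter $C$ denotes constants that may change from line to line.

\pf{Lemma~\ref{lem:transfer}}
(i) If $\tilde{\mathbf P}=\mathbf P$, then \eqref{eq:sim} holds with $c=\tilde\rho/\rho$ and $h_j=v_j/\tilde v_j$. Conversely, \eqref{eq:sim} gives $\tilde P_{zj}=c_1P_{zj}g_j/g_z$ with $c_1>0$ and $\vc g$ positive. Then $(\tilde{\mathbf P}^n)_{11}=c_1^n(\mathbf P^n)_{11}$. Both return probabilities have positive limits, so $c_1=1$. Now $\mathbf P\vc g=\vc g$, and positive harmonic functions of an irreducible recurrent chain are constant.

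(ii) Multiplying transition probabilities along a path gives
\begin{equation}\label{eq:change}
\mbP_i[E_n|Z_n>0]=\frac{\sum_jv_j^{-1}\,\mbP_i^\uparrow[E_n,Z_n=j]}{\sum_jv_j^{-1}\,\mbP_i^\uparrow[Z_n=j]}.
\end{equation}
Stationarity gives $(\mathbf P^n)_{ij}\le\pi_j/\pi_i$, so the $j$th term of either sum is at most $u_j/\pi_i$. By dominated convergence the denominator tends to $\sum_ju_j=1$. For the same reason, each statement in (ii) is equivalent to $\mbP_i^\uparrow[E_n,Z_n=j]\to0$ for all $j$.

(iii) Under $\mbP_i^\uparrow$, the ergodic theorem verifies the variance and Lindeberg conditions of the martingale central limit theorem, so $\vc M_n\Rightarrow\mathcal N(\vc0,\vc\Sigma)$. For fixed $\ell$, $\vc M_n-\vc M_{n-\ell}\to\vc0$ in probability. Also
\[
\lim_{\ell\to\infty}\lim_{n\to\infty}\mbE_i^\uparrow\big|(\mathbf P^\ell)_{Z_{n-\ell}\,j}-\pi_j\big|=0.
\]
Conditioning at time $n-\ell$ gives the joint limit. The conditional limit follows from \eqref{eq:change} by dominated convergence.\qed

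\medskip
By Lemma~\ref{lem:transfer}(ii), statements involving $o_P$ and $O_P$ may be proved under $\mbP_i^\uparrow$. We do so from now on.

\pf{Theorem~\ref{thm:cons}}
The process $N_{zj}-N_zP_{zj}$ is a martingale in $n$, with second moment $\mbE_i^\uparrow[N_z]P_{zj}(1-P_{zj})$. Summing over $z$ and $j$,
\begin{equation}\label{eq:Sn}
\mbE_i^\uparrow[S_n(\vc x_0)]\le1/n.
\end{equation}

Almost surely, $N_z/n\to\pi_z$ and $N_{zj}/n\to\pi_zP_{zj}$ for all $z,j$. Fix such a path, and fix $k$. We claim that if $\vc x_n=(\T_n,R_n,\vc h_n)\in X_k$ and $S_n(\vc x_n)\to0$ along a subsequence, then $\vc x_0\in X_k$ and $\vc x_n\to\vc x_0$ coordinatewise along it.

Indeed, $\Phi_{zj}(\vc x_n)\to P_{zj}$ for all $z,j$. By compactness it suffices to consider a further subsequence on which $(\T_n,R_n)\to(\T,R)\in\Theta_k\times[1,k]$. Every transition $z\to j$ with $P_{zj}>0$ lies on a cycle of such transitions. In the product of the entries of $\Phi(\vc x_n)$ around this cycle, $\vc h_n$ cancels. Hence $Q_{zj}(\T)>0$, and $h_{n,j}/h_{n,z}$ has a finite positive limit. By irreducibility $\vc h_n$ converges to a positive sequence $\vc h$, and $\Phi(\T,R,\vc h)=\mathbf P$. Condition (I) gives $\T=\T_0$. A positive diagonal entry then gives $R=1/\rho$, and irreducibility gives $\vc h=\vc v/v_1$. This proves the claim.

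By the claim, $\liminf_n\inf_{X_k}S_n>0$ almost surely for each $k<k_0$. By \eqref{eq:Sn}, $S_n(\vc x_0)\le n^{-1/2}$ with probability tending to one. So with probability tending to one,
\begin{equation}\label{eq:basic}
\hat k=k_0\qquad\text{and}\qquad S_n(\widehat{\vc x}_n)\le S_n(\vc x_0)+1/n.
\end{equation}
The claim also gives $\liminf_n\inf_{X_{k_0}\setminus O}S_n>0$ almost surely for each neighbourhood $O$ of $\vc x_0$. This proves (i).

Sufficiency in (ii) follows from (i) and Lemma~\ref{lem:transfer}(i). For necessity, suppose that $\T_1\ne\T_2$ have the same $Q$-process. By Lemma~\ref{lem:transfer}(ii), an estimator that is $C$-consistent at both points would converge in probability to both under the one law $\mbP_i^\uparrow$.\qed

\pf{Theorem~\ref{thm:norm}}
\emph{Step 1: every finite set lies in a regular set.} Write a tangent vector as $(\vc t,\dot R,\dot{\vc h})$, and put $\sigma=-\dot R/R$ and $\eta_j=-\dot h_j/h_j$, so that $\eta_1=0$. The vector is in the kernel of $D_V(\vc x_0)$ exactly when \eqref{eq:N} holds for $z,j\in V$.

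Choose finite sets $V_L\uparrow\N$ containing $1$ on which $\mathbf Q$ is irreducible. On $V_L$, a kernel vector is determined by $(\vc t,\sigma)$. The pairs $(\vc t,\sigma)$ that occur form a decreasing, hence eventually constant, sequence of subspaces of $\R^{d+1}$. A pair in all of them yields a solution of \eqref{eq:N} on $\N$. Then $\vc t=\vc0$ by (N), and $\sigma=0$ because $\mathbf Q$ has a positive diagonal entry. So $V_L$ is regular for large $L$.

\emph{Step 2: rate and limit law.} By \eqref{eq:Sn} and \eqref{eq:basic}, for all $z,j$,
\[
\frac{N_z}n\,|\Phi_{zj}(\widehat{\vc x}_n)-P_{zj}|\le S_n(\widehat{\vc x}_n)^{1/2}+S_n(\vc x_0)^{1/2}=O_P(n^{-1/2}).
\]
If $V$ is regular, then $\|\vc x_V-\vc x_{0,V}\|\le C\|\Phi_V(\vc x)-\Phi_V(\vc x_0)\|$ for $\vc x_V$ near $\vc x_{0,V}$. By Theorem~\ref{thm:cons} and Step 1, each coordinate of $\widehat{\vc x}_n-\vc x_0$ is therefore $O_P(n^{-1/2})$.

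It follows that $D_V(\widehat{\vc x}_n)-D_V(\vc x_0)=O_P(n^{-1/2})$ for every $V$. With probability tending to one, \eqref{eq:gn} thus uses the first regular set $V$. Taylor's formula gives
\[
\sqrt n(\check{\vc x}_{n,V}-\vc x_{0,V})=D_V(\vc x_0)^+\sqrt n\,(\widehat P_{zj}-P_{zj})_{z,j\in V}+o_P(1).
\]
Since $\sqrt n(\widehat P_{zj}-P_{zj})=(N_{zj}-N_zP_{zj})/(\pi_z\sqrt n)+o_P(1)$, Lemma~\ref{lem:transfer}(iii) completes the proof.\qed

\medskip
Theorem~\ref{thm:eff} requires the following lemma, which is proved in Appendix~\ref{app}.

\begin{lem}\label{lem:smooth}
Under Assumption~\ref{ass2}, put $h_z(\T)=v_z/v_1$ and $y_z(\T)=u_z/u_1$. There are constants $C,\nu$ and a neighbourhood of $\T_0$ on which $\rho$ and all $h_z$ are of class $C^2$ and, with $\nu'=\nu+2\alpha+3$,
\begin{gather*}
h_z\le Cz^\nu,\qquad\frac{\|\nabla h_z\|^2}{h_z}+\|\nabla^2h_z\|\le Cz^{\nu'},\qquad\sum_zy_zz^{\nu'}\le C,\\
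\|\nabla^lQ_{zj}\|\le C(z+j)^{l(\alpha+1)}Q_{zj}\qquad(l=1,2).
\end{gather*}
\end{lem}

\pf{Theorem~\ref{thm:eff}}
For $P_{zj}>0$ we have
\begin{equation}\label{eq:logP}
\log P_{zj}=\log Q_{zj}-\log\rho+\log h_j-\log h_z.
\end{equation}
The measure $\pi_zP_{zj}$ is proportional to $y_zQ_{zj}h_j$, and both its marginals are proportional to $y_zh_z$. Lemma~\ref{lem:smooth} and the moment bounds show that each term of \eqref{eq:logP} has a square integrable gradient and an integrable Hessian under this measure. So $\vc I$ is finite.

The same bounds allow $\sum_jP_{zj}=1$ and $\sum_jjP_{zj}$ to be differentiated twice term by term. Hence
\[
\sum_jP_{zj}\vc s_{zj}=\vc0,\qquad\nabla m^\uparrow(z)=\sum_j\frac jzP_{zj}\vc s_{zj},\qquad\sum_{z,j}\pi_zP_{zj}\nabla^2\log(Q_{zj}/\rho)=-\vc I.
\]
In the last identity the terms in $h$ have cancelled by stationarity. Lemma~\ref{lem:transfer}(iii) gives $\vc\Delta_n\Rightarrow\mathcal N(\vc0,\vc I)$.

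The terms in $h$ telescope along the path, and $Z_n$ is tight. Moreover, near $\T_0$ the Hessian $\nabla^2\log Q_{zj}$ is continuous and bounded by the integrable function $C(z+j)^{2\alpha+2}$. With the ergodic theorem and dominated convergence, this gives, for any $\delta_n\to0$,
\begin{equation}\label{eq:taylor}
n^{-1/2}\nabla L_n(\T_0)=\vc\Delta_n+o_P(1),\qquad\sup_{\|\T-\T_0\|\le\delta_n}\|n^{-1}\nabla^2L_n(\T)+\vc I\|=o_P(1).
\end{equation}

(i) Let $\T_n=\T_0+\vc t/\sqrt n$ and $\Lambda_n=L_n(\T_n)-L_n(\T_0)$. By \eqref{eq:taylor}, $\Lambda_n$ has the stated expansion. The conditional log-likelihood ratio is $\Lambda_n-\log\{b_n(\T_n)/b_n(\T_0)\}$, where
\begin{equation}\label{eq:bn}
b_n(\T)=\sum_j\rho^{-n}(\mathbf Q^n)_{ij}=\sum_j(\mathbf P^n)_{ij}\,h_i/h_j,
\end{equation}
with all quantities evaluated at $\T$. It suffices to show that $b_n(\T_n)$ has a finite positive limit that does not depend on $\vc t$. For fixed $j$,
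\[
(\mathbf P(\T_n)^n)_{ij}=(1+o(1))\,\mbE_i^\uparrow\big[e^{\Lambda_n}\ind{Z_n=j}\big],
\]
where the expectation is at $\T_0$. By the joint limit in Lemma~\ref{lem:transfer}(iii) and Fatou's lemma, the lower limit is at least $\pi_j$. Both $(\mathbf P(\T_n)^n)_{ij}$ and $\pi_j$ sum to one over $j$, so $(\mathbf P(\T_n)^n)_{ij}\to\pi_j$.

The $j$th term of \eqref{eq:bn} is at most $y_j/y_i$. Near $\T_0$, $y_i\ge(\mathbf Q^\ell)_{1i}$ is bounded below for a suitable $\ell$, and $\sum_jjy_j\le C$. The tails of \eqref{eq:bn} are thus uniformly small, and $b_n(\T_n)\to\sum_j\pi_jv_i/v_j=v_i$.

(ii) If $\vc t^\top\vc I\vc t=0$, then all $\vc t^\top\vc s_{zj}$ vanish, and \eqref{eq:logP} gives a solution of \eqref{eq:N}. Conversely, \eqref{eq:N} and \eqref{eq:logP} give $\vc t^\top\vc\Delta_n=\sigma_1\sqrt n+o_P(1)$ for a constant $\sigma_1$. This is compatible with the normal limit only if $\vc t^\top\vc I\vc t=0$. Under (I) and (N), Theorem~\ref{thm:norm} gives $\widehat\T_n-\T_0=O_P(n^{-1/2})$. Then \eqref{eq:taylor} yields
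\[
n^{-1/2}\nabla L_n(\widehat\T_n)=\vc\Delta_n-\vc I\sqrt n(\widehat\T_n-\T_0)+o_P(1),
\]
and substitution in \eqref{eq:newton} proves the claim.

(iii) Let $\vc\psi_{zj}=(w_z/\pi_z)\{j/z-m^\uparrow(z)\}\vc W_1^{-1}\nabla m^\uparrow(z)$. Under $\pi_zP_{zj}$, we have $\mbE[\vc\psi\vc\psi^\top]=\vc\beta$, and $\mbE[\vc\psi\vc s^\top]$ is the identity matrix. Hence $\vc I$ is invertible, and
\[
\vc\beta-\vc I^{-1}=\mbE\big[(\vc\psi-\vc I^{-1}\vc s)(\vc\psi-\vc I^{-1}\vc s)^\top\big].
\]
This vanishes only if $\vc s_{zj}=\vc I\vc\psi_{zj}$, which is affine in $j$.\qed

\medskip
We now prepare the proofs of the two propositions. Suppose that $\vc p$ and $\tilde{\vc p}$ satisfy (C2) and \eqref{eq:sim}. Take $\bar m<1$ valid for both, and fix $\tau\in(\bar m,1)$. Whenever $p_0(z),\tilde p_0(z)>0$, in particular for all large $z$, put
\[
a_j(z)=\frac{p_j(z)}{p_0(z)},\qquad A_z(s)=\Big(\frac{f_z(s)}{f_z(0)}\Big)^z,\qquad\kappa_z=\frac{c\,Q_{z0}}{h_z\tilde Q_{z0}},
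\]
and define $\tilde a_j(z)$ and $\tilde A_z$ likewise. Then \eqref{eq:sim} reads
\begin{equation}\label{eq:had}
[s^j]\tilde A_z=\kappa_z\,h_j\,[s^j]A_z,\qquad j\ge1.
\end{equation}
Exchanging the two families replaces $c,h_j,\kappa_z$ by their reciprocals.

\begin{lem}\label{lem:growth}
If $\kappa_z$ is bounded away from $0$ and $\infty$ for large $z$, then $C^{-1}j^{-\nu}\le h_j\le Cj^\nu$ for some $C$ and $\nu\in\N$.
\end{lem}

\pf{Lemma~\ref{lem:growth}}
For large $z$, Markov's inequality gives $\sum_{0\le j\le\tau z}\tilde Q_{zj}\ge1-\bar m/\tau$. Multiplying by $h_z$,
\[
(1-\bar m/\tau)\,h_z\le\frac{cQ_{z0}}{\kappa_z}+c\sum_{1\le j\le\tau z}Q_{zj}h_j\le C\max_{1\le j\le\tau z}h_j.
\]
Iterating $O(\log z)$ times gives the upper bound. Exchanging the families gives the lower bound.\qed

\medskip
The next lemma is a form of the classical fact that high powers of non-proportional polynomials are linearly independent; compare \cite{NS}.

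\begin{lem}\label{lem:powers}
For all $N,D\in\N$ there is $z_0$ with the following property. Let $\varphi_1,\dots,\varphi_N$ be nonzero, pairwise non-proportional complex polynomials, and let $U_1,\dots,U_N$ be polynomials, all of degree at most $D$. If $z\ge z_0$ and $\sum_lU_l\varphi_l^z=0$, then every $U_l$ is zero.
\end{lem}

\pf{Lemma~\ref{lem:powers}}
We use induction on $N$, for all $D$ at once. The case $N=1$ is clear. For $N\ge2$ we may suppose that no $U_l$ is zero. With $T_l=U_l\varphi_l^z$, we have $\sum_{l<N}(T_l'T_N-T_lT_N')=0$. Each summand has the form $W_l\varphi_l^{z-1}\varphi_N^{z-1}$ with $\deg W_l\le4D$. By induction $W_1=0$ when $z$ is large, so $T_1/T_N$ is constant. Thus $(\varphi_1/\varphi_N)^z$ is a multiple of $U_N/U_1$. This is impossible for $z>D$, since $\varphi_1/\varphi_N$ has a zero or a pole.\qed

\pf{Proposition~\ref{prop:rigid}}
It suffices to show that $h$ is constant and $c=1$. The rows of the two matrices then agree at all $j\ge1$, hence also at $j=0$, and so $\tilde f_z=f_z$.

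\medskip\noindent\emph{The class $\mathcal S_\omega$.} Since $p_1(z)\le m(z)$ and $m(z)>0$, we have $zp_1(z)\to\infty$. For $j\ge2$,
\[
\frac{za_j(z)}{(za_1(z))^j}\le\frac{m(z)}{zp_1(z)^2}\,(zp_1(z))^{2-j}\to0.
\]
Hence $A_z(s/(za_1(z)))\to e^s$ coefficientwise, that is, $[s^j]A_z\sim(za_1(z))^j/j!$. The same holds for $\tilde A_z$, so \eqref{eq:had} gives $\kappa_zh_j\sim(\tilde a_1(z)/a_1(z))^j$ for each $j$. Taking ratios for consecutive $j$ shows that $h$ is a geometric sequence, and then that $\kappa_z$ has a finite positive limit. By Lemma~\ref{lem:growth}, $h$ is constant. Finally $1-\tilde Q_{z0}=c(1-Q_{z0})$, where $Q_{z0}\le e^{-zp_1(z)}\to0$ and likewise $\tilde Q_{z0}\to0$. So $c=1$.

\medskip\noindent\emph{The class $\mathcal F$.} Write $A_z=(1+a_1(z)b(s))^z$ with $b(s)=s+b_2s^2+\cdots$, and similarly for $\tilde A_z$. Multiply $h$ by a constant so that $h_1=\gamma$ and $h_2=\gamma^2$ for some $\gamma>0$. The cases $j=1$ and $z=1$ of \eqref{eq:had} give
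\[
\tilde a_1(z)=\kappa_z\gamma a_1(z),\qquad\gamma\tilde b_j=h_jb_j.
\]
Thus the terms linear in $b$ and $\tilde b$ cancel in \eqref{eq:had}. If $h_k=\gamma^k$ for all $k<j$, what remains is
\[
\sum_{l\ge2}\binom zl\big(\kappa_z^l\gamma^j-\kappa_zh_j\big)\,a_1(z)^l\,[s^j]b(s)^l=0.
\]
For $j=2$ this gives $\kappa_z=1$ for all $z\ge2$. Taking $z=j$ then gives $h_j=\gamma^j$ by induction. Lemma~\ref{lem:growth} forces $\gamma=1$. Now $\tilde A_2=A_2$, so $\tilde f_2=f_2$ and $c=1$.

\medskip\noindent\emph{The class $\mathcal B$.} Let $B$ bound the degrees of all $f_z$ and $\tilde f_z$. For large $z$, define $r_z>0$ by $\max_{1\le j\le B}za_j(z)r_z^j=1$, and write
\begin{equation}\label{eq:scale}
\frac{f_z(r_zs)}{f_z(0)}=1+\frac{\phi_z(s)}z,\qquad\frac{\tilde f_z(r_zs)}{\tilde f_z(0)}=1+\frac{\psi_z(s)}z.
\end{equation}
The polynomials $\phi_z,\psi_z$ have degree at most $B$, nonnegative coefficients and no constant term. The largest coefficient of $\phi_z$ is $1$. By \eqref{eq:had},
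\begin{equation}\label{eq:had2}
[s^j](1+\psi_z/z)^z=\kappa_zh_j\,[s^j](1+\phi_z/z)^z,\qquad j\ge1.
\end{equation}

\emph{Step 1: $\kappa_z$ is bounded away from $0$ and $\infty$.} The left side of \eqref{eq:had2} is at least $[s^j]\psi_z$, so the coefficients of $\psi_z$ are at most $C\kappa_z$. Suppose that $\kappa_z\le1$. Choose $k\le B$ with $[s^k]\phi_z=1$, and take $j=k(B+1)$. Since $j>B$, only powers $\psi_z^l$ with $l\ge2$ contribute to the left side, which is therefore at most $C\kappa_z^2$. The right side is at least $\kappa_zh_j\binom z{B+1}z^{-B-1}\ge\kappa_z/C$. Hence $\kappa_z$ is bounded below. Exchanging the families bounds it above.

\emph{Step 2: $h$ is constant on the multiples of some $k\le B$.} By Step 1, along a subsequence $\phi_z\to\phi$, $\psi_z\to\psi$ and $\kappa_z\to\kappa\in(0,\infty)$. Then
\[
[s^j]e^\psi=\kappa h_j\,[s^j]e^\phi,\qquad j\ge1.
\]
For $x\ge1$, Lemma~\ref{lem:growth} gives
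\[
e^{\psi(x)}\le1+C\Big(x\frac d{dx}\Big)^\nu e^{\phi(x)}\le Cx^{B\nu}e^{\phi(x)},
\]
and the same inequality with $\phi$ and $\psi$ exchanged. The polynomial $\psi-\phi$ is thus $O(\log x)$ as $x\to\infty$. It vanishes at $0$, so $\psi=\phi$. Choose $k$ with $[s^k]\phi=1$. For $j\in k\N$ we have $[s^j]e^\phi>0$, so $h_j=1/\kappa$. We rescale $h$ so that $h=1$ on $k\N$.

\emph{Step 3: $c=1$ and $h_z=1$ for all large $z$.} Summing over the $k$th roots of unity $\zeta$ retains only the exponents divisible by $k$. By \eqref{eq:sim} and Step 2,
\[
\sum_\zeta\tilde f_z(\zeta s)^z-\frac c{h_z}\sum_\zeta f_z(\zeta s)^z
\]
is therefore constant in $s$. Collect proportional polynomials and apply Lemma~\ref{lem:powers}, with the constant polynomial among the $\varphi_l$. As $\tilde f_z(0)>0$, any $\tilde f_z(\zeta s)$ proportional to $\tilde f_z(s)$ is equal to it, so these terms cannot cancel each other. For large $z$ it follows that $\tilde f_z(s)$ is proportional to some $f_z(\zeta s)$. Taking moduli of coefficients and using $\tilde f_z(1)=f_z(1)=1$ gives $\tilde f_z=f_z$.

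For large $z$, then, $h_z=ch_j$ whenever $Q_{zj}>0$. If $l\ge1$ and $p_l(z)>0$, we may take $j=kl$. So $h_z=c$ for all large $z$, and taking $z\in k\N$ gives $c=1$.

\emph{Step 4: there are no exceptional states.} Suppose that $J$ is the largest state with $h_J\ne1$. Let $d_z=\deg f_z=\deg\tilde f_z\ge1$ and $t_z=h_z^{-1/z}$. For $j\ge1$, the coefficient of $s^j$ in
\begin{equation}\label{eq:factor}
\tilde f_z^{\,z}-(t_zf_z)^z=(\tilde f_z-t_zf_z)\sum_{l=0}^{z-1}\tilde f_z^{\,l}(t_zf_z)^{z-1-l}
\end{equation}
is $(h_j-1)Q_{zj}/h_z$. So \eqref{eq:factor} has degree at most $J$, while the sum on the right has degree exactly $(z-1)d_z$.

For $z>J$ we have $t_z=1$, and $\tilde f_z-f_z$ vanishes at $1$. If it were nonzero, \eqref{eq:factor} would have degree at least $z$. Hence
\begin{equation}\label{eq:noentry}
(h_j-1)Q_{zj}=0\qquad\text{for all }z>J\text{ and }j\ge1.
\end{equation}
By irreducibility, $Q_{zj_0}>0$ for some $z>J$ and $1\le j_0\le J$. By \eqref{eq:noentry}, $h_{j_0}=1$ and $j_0\ne J$. Also $j_0\ne1$: otherwise $p_0(z),p_1(z)>0$, which gives $Q_{zJ}>0$. Thus $J\ge3$.

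Now take $z=J$. Since $t_J\ne1$, the first factor in \eqref{eq:factor} is nonzero at $s=1$. So $(J-1)d_J\le J$, and $d_J=1$. The identity $\tilde Q_{JJ}=Q_{JJ}$ then gives $\tilde f_J=f_J$. We have $p_0(J)>0$, as otherwise $J$ would be absorbing. Hence $Q_{Jj_0}>0$, and \eqref{eq:sim} gives $h_J=h_{j_0}=1$, a contradiction.\qed

\pf{Proposition~\ref{prop:inf}}
Put $U_z=z\dot f_z+(\eta_z-\sigma)f_z$. Then $\deg U_z\le B$, and
\begin{equation}\label{eq:U}
U_z(1)=\eta_z-\sigma,\qquad[s^j]\,U_zf_z^{z-1}=\eta_jQ_{zj}\quad(j\ge1).
\end{equation}
For large $z$, take $r_z$ and $\phi_z$ as in \eqref{eq:scale}, and let $\chi_z(s)=U_z(r_zs)/f_z(0)$. Then
\begin{equation}\label{eq:chi}
[s^j]\,\chi_z(1+\phi_z/z)^{z-1}=\eta_j\,[s^j](1+\phi_z/z)^z,\qquad j\ge1.
\end{equation}

\emph{Step 1: $\eta_z=O(\log z)$.} The coefficients of $\chi_z$ are bounded. Otherwise, divide \eqref{eq:chi} by the largest of their moduli and pass to a subsequence. The limit is a nonzero polynomial $\chi$ and a nonconstant polynomial $\phi$ such that $\chi e^\phi$ is constant, which is impossible.

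The $a_j(z)$ are bounded, so $1/r_z\le Cz$. Hence $|\eta_z-\sigma|=|\chi_z(1/r_z)|\le Cz^B$. Evaluating $U_zf_z^{z-1}$ at $s=1$ gives
\[
\eta_z-\sigma=\chi_z(0)Q_{z0}+\sum_{j=1}^{Bz}Q_{zj}\eta_j.
\]
By Hoeffding's inequality, $\sum_{j>\tau z}Q_{zj}$ is exponentially small in $z$. With the polynomial bound on $\eta$, this gives $|\eta_z|\le C+\max_{j\le\tau z}|\eta_j|$ for large $z$. Iteration proves the claim.

\emph{Step 2: $\eta$ is constant on the multiples of some $k\le B$.} Along a subsequence, $\chi_z\to\chi$ and $\phi_z\to\phi$, and $[s^j]\chi e^\phi=\eta_j[s^j]e^\phi$ for $j\ge1$. For $x\ge1$, let $Y_x$ have generating function $e^{\phi(xs)-\phi(x)}$. Step 1 and Jensen's inequality give
\[
|\chi(x)|\le C+C\,\mbE\log(1+Y_x)\le C+C\log(1+x\phi'(x)).
\]
So $\chi$ is constant. If $[s^k]\phi=1$, then $\eta_j=\chi$ for $j\in k\N$. We subtract this constant from $\eta$ and redefine $U_z$ accordingly. Then \eqref{eq:lin} and \eqref{eq:U} still hold, and $\eta=0$ on $k\N$.

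\emph{Step 3: $\sigma=0$ and $\eta_z=0$ for all large $z$.} By \eqref{eq:U}, the sum $\sum_{\zeta^k=1}U_z(\zeta s)f_z(\zeta s)^{z-1}$ is constant. The $\zeta$ for which $f_z(\zeta s)$ is proportional, hence equal, to $f_z(s)$ form the group of $g$th roots of unity for some $g=g(z)$. For large $z$, Lemma~\ref{lem:powers} gives $\sum_{\zeta^g=1}U_z(\zeta s)=0$. So no exponent occurring in $U_z$ is divisible by $g$. Since $f_z$ is a polynomial in $s^g$, the same is true of $U_zf_z^{z-1}$. But $Q_{zj}=0$ unless $g$ divides $j$, so by \eqref{eq:U} all its other coefficients vanish too. Hence $U_z=0$ and $\eta_z=\sigma$ for all large $z$. Taking $z\in k\N$ gives $\sigma=0$.

\emph{Step 4: there are no exceptional states.} Suppose that $J$ is the largest state with $\eta_J\ne0$. By \eqref{eq:U}, $U_zf_z^{z-1}$ has degree at most $J$ for every $z$. For $z>J$ we have $U_z(1)=0$, so this forces $U_z=0$. Thus \eqref{eq:noentry} holds with $\eta_j$ in place of $h_j-1$. As before, $J\ge3$ and there is $j_0<J$ with $\eta_{j_0}=0$.

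Since $U_J(1)\ne0$, the degree bound gives $\deg f_J=1$ and $\deg U_J\le1$. Hence $\deg\dot f_J\le1$. Equation \eqref{eq:lin} with $z=j=J$ shows that $[s]\dot f_J=0$, so $\dot f_J=0$. As before $Q_{Jj_0}>0$, and \eqref{eq:lin} gives $\eta_J=\eta_{j_0}=0$, a contradiction.

Therefore $\eta=0$. By \eqref{eq:U}, each $U_zf_z^{z-1}$ is constant and vanishes at $1$. So $U_z=0$ and $\dot f_z=0$.\qed

\pf{Theorem~\ref{thm:np}}
(i) Let $\tilde{\vc p}\in\Theta$ be similar to the true family. Then $\tilde{\mathbf Q}$ has the same positive entries as $\mathbf Q$. So $\tilde{\vc p}$ satisfies (C1), (C2) and the defining property of the class; for $\mathcal F$, note that $\tilde Q_{z1}>0$ gives $\tilde p_1(z)>0$. Proposition~\ref{prop:rigid} gives (I), and Theorem~\ref{thm:cons}(i) applies. With conditional probability tending to one, $\widehat{\vc p}_n$ lies in $\Theta_{k_0}$. On this set each $m(z)$ is continuous, and $m(z)<1$ for $z\ge k_0$. Both claims follow.

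(ii) Put $B=k_0$. By Step 2 of the proof of Theorem~\ref{thm:norm}, it suffices to show that $V=\{1,\dots,L\}$ is regular for all large $L$. The kernel of $D_V(\vc x_0)$ is the finite-dimensional space $\mathcal K_L$ of all $(\sigma,(\eta_z,\dot f_z)_{z\le L})$ that satisfy \eqref{eq:lin} for $z,j\le L$, with $\eta_1=0$, $\deg\dot f_z\le B$ and $\dot f_z(1)=0$.

For fixed $J$, the images of the restriction maps $\mathcal K_L\to\mathcal K_J$ decrease with $L$. They are therefore eventually equal to a space $\mathcal K_J^*$. Restriction maps $\mathcal K_{J+1}^*$ onto $\mathcal K_J^*$, so every element of $\mathcal K_J^*$ extends to a solution of \eqref{eq:lin} on $\N$. By Proposition~\ref{prop:inf}, $\mathcal K_J^*=\{0\}$.

Fix $J\ge2B$ such that $f_z(0)>0$ for $z>J$. For large $L$, every element of $\mathcal K_L$ has $\sigma=0$, and $\eta_z=0$ and $\dot f_z=0$ for $z\le J$. Let $J<z\le L$. By \eqref{eq:U}, the coefficients of $s,\dots,s^J$ in $U_zf_z^{z-1}$ vanish. So $s^J$ divides the derivative
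\[
f_z^{z-2}\{U_z'f_z+(z-1)U_zf_z'\}.
\]
The factor in braces has degree less than $2B$, and $f_z(0)\ne0$, so that factor is zero. Thus $U_zf_z^{z-1}$ is constant, which forces $U_z=0$. Hence $\eta_z=0$ and $\dot f_z=0$, and $\mathcal K_L=\{0\}$.

(iii) Let $\lambda=\sup_z\omega(z)$, and put
\[
F(s)=\frac{e^{\lambda(s-1)}}{2-s},\qquad F_\eps=\frac{F+\eps}{1+\eps}\quad(\eps\ge0).
\]
For $j\ge1$ we have $[s^j]\log F\ge2^{-j}/j\ge3^{-j}$. The function $1/F$ is entire. For small $\eps$, Cauchy's estimate on $|s|=3$ therefore gives $|[s^j]\log(1+\eps/F)|\le C\eps3^{-j}$. So $[s^j]\log F_\eps>0$ for all $j\ge1$ when $\eps$ is small, and $f_z=F_\eps^{1/z}$ is a compound Poisson generating function.

As in Section~\ref{sec:example}, this family satisfies Assumption~\ref{ass1}, and the law of $(Z_1,\dots,Z_n)$ given $Z_n>0$ does not depend on $\eps$. Moreover
\[
m(z)=\frac{\lambda+1}{(1+\eps)z},\qquad\lim_{z\to\infty}\frac{zp_1(z)^2}{m(z)}=\frac{(\lambda+1/2)^2}{\lambda+1}+O(\eps).
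\]
The limit exceeds $\lambda$ for small $\eps$. These families thus belong to $\mathcal S_\omega$ and produce identically distributed data, but have different values of $m(z)$.\qed

\appendix
\section{Complement to the proof of Theorem~\ref{thm:eff}}\label{app}

\pf{Lemma~\ref{lem:smooth}}
We reduce the eigenvalue problem to one for a finite matrix. All bounds are uniform in $\T\in\mathcal U$, and we shrink $\mathcal U$ when necessary.

Choose a state $a$ and $\lambda>0$ such that $Q_{aa}>3\lambda$ on $\mathcal U$. Let $\bar m<1$ bound $m(z,\T)$ for large $z$, and choose $\nu\in\N$ with $\bar m^\nu<\lambda/2$. Write $e_l(z)=z^l$. Expanding the $l$th power of a sum of $z$ independent variables gives
\[
\mathbf Qe_l(z)\le(zm(z))^l+C_lz^{l-1}.
\]
So there is $L\ge a$ such that, for $l\in\{\nu,\nu'\}$, we have $\mathbf Qe_l\le\lambda e_l$ on $\{z>L\}$ and $\mathbf Qe_l\le Ce_l$ everywhere. Let $\mathbf H$ be $\mathbf Q$ with its first $L$ columns set to zero. Then $\mathbf H\mathbf Qe_l\le\lambda\mathbf Qe_l$, and hence
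\begin{equation}\label{eq:lyap}
\mathbf H^ke_l+\mathbf H^k\mathbf Qe_l\le C\lambda^ke_l,\qquad k\ge0,\quad l\in\{\nu,\nu'\}.
\end{equation}

For a path $\gamma=(z_0,\dots,z_\ell)$ in $\N$, put $|\gamma|=\ell$, $\|\gamma\|=\sum_kz_k$ and $w(\gamma)=\prod_kQ_{z_{k-1}z_k}$. The weight $w(\gamma)$ is a finite sum of products of at most $\|\gamma\|$ factors $p_j(z)$, each with $z+j\le\|\gamma\|$. Assumption~\ref{ass2} therefore gives
\begin{equation}\label{eq:dw}
\|\nabla^lw(\gamma)\|\le C\|\gamma\|^{l(\alpha+1)}w(\gamma),\qquad l=1,2.
\end{equation}
For paths of length one, this is the stated bound on $Q_{zj}$.

Let $\Gamma_z$ be the set of paths from $z$ stopped at their first visit to $\{1,\dots,L\}$ at a positive time. Splitting a path at time $k$ and applying \eqref{eq:lyap} to both parts, we get
\[
\sum_{\gamma\in\Gamma_z,\,|\gamma|=\ell}w(\gamma)\,z_k^{2\alpha+3}\le C\lambda^\ell z^{\nu'},\qquad0\le k\le\ell.
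\]
With $R_1=1/(2\lambda)$, it follows that
\begin{equation}\label{eq:paths}
\sum_{\gamma\in\Gamma_z}R_1^{|\gamma|}w(\gamma)\le Cz^\nu,\qquad\sum_{\gamma\in\Gamma_z}R_1^{|\gamma|}w(\gamma)\|\gamma\|^{2\alpha+3}\le Cz^{\nu'}.
\end{equation}
For $b\le L$ and $0<R<R_1$, let $G_{zb}(\T,R)$ be the sum of $R^{|\gamma|}w(\gamma)$ over the paths in $\Gamma_z$ that end at $b$. Only finitely many paths have $\|\gamma\|\le X$. By \eqref{eq:dw} and \eqref{eq:paths}, the others contribute $O(1/X)$ to the series and to its termwise derivatives of order at most two, locally uniformly. So $G_{zb}$ is of class $C^2$.

The finite matrix $\mathbf M=(G_{zb})_{z,b\le L}$ is irreducible. Its Perron root is therefore of class $C^2$, as are its right and left Perron vectors $\vc\xi$ and $\vc\upsilon$, normalised by $\xi_1=\upsilon_1=1$. The root tends to $0$ as $R\to0$. It has positive derivative in $R$, since $\partial_R\mathbf M\ge\mathbf M/R$. It is at least $RQ_{aa}$, which exceeds $1$ at $R=1/(3\lambda)$. By the implicit function theorem, it equals $1$ at a unique $R(\T)<1/(3\lambda)$, and $R(\cdot)$ is of class $C^2$.

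At $R=R(\T)$, extend $\vc\upsilon$ by zeros and define
\[
h_z=\sum_{b\le L}G_{zb}\xi_b,\qquad\vc y^\top=\vc\upsilon^\top\sum_{k\ge0}R^k\mathbf H^k.
\]
These vectors are positive, with $h_1=y_1=1$. Decomposing paths at their first and last steps gives $R\mathbf Q\vc h=\vc h$ and $R\vc y^\top\mathbf Q=\vc y^\top$. By \eqref{eq:paths} and \eqref{eq:lyap}, $h_z\le Cz^\nu$ and $\sum_zy_zz^{\nu'}\le C$.

The matrix $(RQ_{zj}h_j/h_z)$ is thus stochastic, irreducible and aperiodic, with the finite invariant measure $(y_zh_z)$. The argument for Lemma~\ref{lem:transfer}(i) shows that it equals $\mathbf P$, with $R=1/\rho$ and $\vc h=\vc v/v_1$. Uniqueness of the stationary distribution gives $\vc y=\vc u/u_1$.

Finally, differentiate the path sum for $h_z$. By \eqref{eq:dw} and the smoothness of $R(\cdot)$ and $\vc\xi$,
\[
\|\nabla^lh_z\|\le C\sum_{\gamma\in\Gamma_z}R^{|\gamma|}w(\gamma)\,\xi_{z_{|\gamma|}}\,\|\gamma\|^{l(\alpha+1)},\qquad l=1,2.
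\]
For $l=2$, \eqref{eq:paths} gives $\|\nabla^2h_z\|\le Cz^{\nu'}$. For $l=1$, the Cauchy--Schwarz inequality and \eqref{eq:paths} give $\|\nabla h_z\|^2\le Ch_zz^{\nu'}$.\qed

\end{document}
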